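# One Displaced Muon Pair Is Enough: Long-Lived Doubly Charged Scalars at the LHC and Future Lepton Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The doubly charged scalar of the Type-II seesaw model can be long-lived for masses below about 200 GeV. This region has been regarded as an LHC blind spot, and a search for four displaced muons at future lepton colliders was recently proposed to cover it. We improve on that proposal in two ways, using analytic bounds on the acceptance for a single displaced same-sign muon pair. First, the two longer-lived benchmarks would already have produced at least 218 and 95 events within the acceptance of the ATLAS displaced-lepton search, which observed none. They are excluded unless the detection efficiency is below 1.4% and 3.2%, respectively. Second, tagging one pair with the same muon cuts raises the lepton-collider signal by factors of at least 9 to 185. For the remaining 180 GeV benchmark, the ILC luminosity needed for five signal events falls from 1196.5 fb⁻¹ to at most 6.5 fb⁻¹, and 160 fb⁻¹ suffices at a 10 TeV muon collider.

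## 1 Introduction

Searches that assume prompt decays can miss new particles that travel a fraction of a millimetre or more. The Type-II seesaw model [2] contains such a candidate, the doubly charged scalar $H^{\pm\pm}$. Prompt dilepton searches reach masses of 1080 GeV [3]. However, a light $H^{\pm\pm}$ becomes long-lived when the triplet vacuum expectation value (vev) is near $10^{-4}$–$10^{-3}$ GeV.

Dev and Zhang [4] and Antusch et al. [5] proposed displaced-vertex searches for this regime, and Ref. [5] found it allowed by prompt and stable-particle searches. Das, Ghosh, Ghosh and Singh [1] simulated a search for four displaced muons at the 500 GeV ILC and at a 10 TeV muon collider. For masses of 100, 120 and 180 GeV, five events require 3.6, 4.0 and 1196.5 fb⁻¹ at the ILC. They concluded that the heaviest point is out of reach at the muon collider.

More recently, Bhattacherjee et al. [6] identified $0.1\ \text{mm}\lesssim c\tau\lesssim100$ mm as an open range and made projections for the HL-LHC. They did not recast the existing displaced-lepton searches, which they expected to give weak constraints at best.

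In this paper we show that the ATLAS displaced-lepton search [7] already excludes the longest-lived part of this region, under mild stated assumptions. We then show that lepton colliders can probe the remaining benchmark much faster than was found in Ref. [1], and can reach larger triplet vevs.

Several ingredients come from earlier work. A one-pair selection was used for hadron colliders in Ref. [5]. Displaced-lepton searches have been recast for other models [8, 9]. The weak dependence of impact parameters on the parent's boost is well known (see e.g. [10]). Our contributions are the explicit acceptance bounds, the resulting exclusion, and the improved lepton-collider reach. We have run no simulation; every number follows from the formulas below and the cited inputs.

Section 2 describes the model, and Section 3 derives the new constraint. Section 4 treats the lepton colliders, and Section 5 concludes. Supporting derivations are in the appendices.

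## 2 Model

The Standard Model (SM) is extended by a complex $SU(2)_L$ triplet $\Delta$ with hypercharge $Y=2$ and neutral vev $v_t/\sqrt2$. Its Yukawa interaction generates the neutrino masses:

$$
\mathcal L\supset-(Y_\Delta)_{ij}L_i^{\mathsf T}Ci\sigma_2\Delta L_j+\text{h.c.},\qquad M_\nu=\sqrt2\,v_tY_\Delta . \tag{2.1}
$$

As in Ref. [1], we take the triplet states to be degenerate. We write $m$ for the mass of $H^{\pm\pm}$, $c\tau$ for its proper decay length, and $B$ for its branching ratio to $\mu^\pm\mu^\pm$. The widths are given in Appendix A. We use three properties of this state.

**Production.** The charges $(Q,T_3)=(2,1)$ of $H^{++}$ are exactly twice those of a left-handed anti-smuon. Its Drell-Yan pair production therefore satisfies

$$
d\sigma(H^{++}H^{--})=4\,d\sigma(\tilde\mu_L^+\tilde\mu_L^-) \tag{2.2}
$$

at equal masses.

**Independent decays.** Spin-zero particles decay isotropically and independently. Let $a_\pm$ be the probability, at fixed production kinematics, that a decay $H^{\pm\pm}\to\mu^\pm\mu^\pm$ passes given cuts. At integrated luminosity $\mathcal L$, the number of events with at least one accepted pair is

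$$
N_1=\mathcal L\int d\sigma\,\big(Ba_++Ba_--B^2a_+a_-\big)\ \ge\ B(2-B)\,\mathcal L\int d\sigma\,\frac{a_++a_-}{2}. \tag{2.3}
$$

The inequality uses $a_+a_-\le(a_++a_-)/2$.

**Impact parameters.** Let the scalar have transverse momentum $P_T$, and define $m_T=\sqrt{m^2+P_T^2}$ and $\beta_T=P_T/m_T$. Appendix B shows that the transverse impact parameters $d_0$ of its two muons obey

$$
G\!\left(\frac{D}{\beta_Tc\tau}\right)\le \Pr\big(\text{both } |d_0|>D\big)\le G\!\left(\frac{D}{c\tau}\right). \tag{2.4}
$$

Here $G$ is the universal decreasing function of Eq. (B.5). The upper bound is the same at every collider.

## 3 Theoretical and Experimental Constraints

- **Scalar potential and indirect constraints.** Ref. [1] imposes vacuum stability, unitarity, electroweak precision data, the diphoton rate and lepton flavor violation on its benchmarks BP1–BP3. We adopt these points. We add BP4, which has the spectrum of BP1 and a larger vev. This weakens flavor violation and leaves the other constraints essentially unchanged.

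| | $m$ (GeV) | $v_t$ (GeV) | $c\tau$ (mm) | $B$ |
|---|---|---|---|---|
| BP1 | 100 | $9.0\times10^{-4}$ | 26.2 | 0.195 |
| BP2 | 120 | $5.0\times10^{-4}$ | 8.6 | 0.172 |
| BP3 | 180 | $1.6\times10^{-4}$ | 0.14 | 0.061 |
| BP4 | 100 | $5.0\times10^{-3}$ | 4.4 | $1.07\times10^{-3}$ |

*Table 1. Benchmark points. BP1–BP3 are from Ref. [1], and BP4 follows from Appendix A.*

- **Displaced leptons.** ATLAS [7] searched 139 fb⁻¹ of 13 TeV data for at least two isolated leptons with
$$p_T>65\ \text{GeV},\quad |\eta|<2.5,\quad 3\ \text{mm}<|d_0|<300\ \text{mm},\quad \Delta R_{\ell\ell}>0.2 .$$
The muon trigger requires $p_T>60$ GeV and $|\eta|<1.05$. There is **no requirement on lepton charge**, nor on vertices, jets or missing energy. All three signal regions were empty, so a model predicting more than 3.0 events is excluded at 95% CL.

A single decay $H^{\pm\pm}\to\mu^\pm\mu^\pm$ can pass this selection. We now bound the rate from below for $100\le m\le150$ GeV.

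### 3.1 A region inside the ATLAS acceptance

Set $M=200$ GeV, $M'=500$ GeV, $b=130$ GeV, $P_0=\sqrt{M^2-m^2}$ and $\beta_0=P_0/M$. In our mass range $P_0>b$.

Let $y$ be the rapidity of the scalar and $t$ its proper decay time. Let $\mathbf n$ be the decay direction in its rest frame, with $x$ along $P_T$ and $z$ along the beam. Define $w=|n_y|/(1+|n_x|)$. We call a dimuon decay *fiducial* if

$$
M<m_T<M',\quad |y|<1.05,\quad |n_x|<h\equiv\frac{P_T-b}{m_T},\quad \frac{3\ \text{mm}}{\beta_0w}<ct<60\ \text{mm}. \tag{3.1}
$$

The muon momenta in Eq. (B.1) show that every fiducial decay passes the ATLAS kinematic cuts.

1. Both muons have $p_T\ge(P_T-m_T|n_x|)/2>65$ GeV.
2. Their pseudorapidities lie on opposite sides of $y$, within $\operatorname{arsinh}(m/b)<1$ of it. Hence both have $|\eta|<2.05$, and at least one has $|\eta|<1.05$.
3. Eq. (B.3) gives $|d_0|\ge\beta_0\,ct\,w>3$ mm. Also, $|d_0|$ cannot exceed the decay radius $\rho=ct\,P_T/m<300$ mm.
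4. We have $m^2=2p_{T1}p_{T2}(\cosh\Delta\eta-\cos\Delta\phi)$ and $p_{T1}+p_{T2}\le m_T$. A separation $\Delta R\le0.2$ would thus imply $m<0.101\,m_T<51$ GeV, which is false.

### 3.2 Number of fiducial events

**Rapidity.** Kinematics gives $|y|\le\ln(\sqrt s/M)<4.18$. We assume that, at fixed $m_T$, the rapidity distribution does not increase with $|y|$, as is usual for heavy Drell-Yan pairs. At least one quarter of the scalars then have $|y|<1.05$.

**Decay.** Since $|n_x|$ is uniform on $[0,1]$, the third condition in Eq. (3.1) has probability $h$. At fixed azimuth about the $x$ axis, $w$ decreases with $|n_x|$. Imposing the third condition therefore cannot lower the probability of the fourth, which is at least

$$
P_d=G\!\left(\frac{3\ \text{mm}}{\beta_0c\tau}\right)-e^{-60\,\text{mm}/c\tau}. \tag{3.2}
$$

**Transverse momentum.** Appendix C shows that, at leading order, the mass dependence of the total cross section fixes the $P_T$ spectrum. It gives

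$$
\int_{M<m_T<M'} h\,d\sigma(H^{++}H^{--})\ge4k\Sigma,\qquad k=\frac{P_0+\sqrt{P_0^2-b^2}}{2M}. \tag{3.3}
$$

Here $\Sigma$ is a combination of smuon cross sections, and the published values [11] give $\Sigma\ge19.3$ fb. We use only $\Sigma=15$ fb, which amounts to discarding the higher-order QCD enhancement.

Inserting these three factors in Eq. (2.3), the expected number of ATLAS events satisfies

$$
\boxed{N_{\rm ATLAS}\ge\epsilon N_0,\qquad N_0=2085\;k\,P_d\,B(2-B).} \tag{3.4}
$$

The constant is $139\times4\times15\times\tfrac14$. The efficiency $\epsilon$ is the probability that an event with a fiducial pair passes the trigger, reconstruction, isolation and cosmic-ray requirements.

### 3.3 Excluded parameter space

We cannot compute $\epsilon$, but the ATLAS result indicates its size. ATLAS excludes degenerate smuons of 680 GeV with $c\tau=30$ mm. Their cross section is about 0.15 fb, interpolating between 0.65 fb at 500 GeV [11] and 0.059 fb at 800 GeV [7]. Only about 21 such events would have been produced, so acceptance *times* efficiency must be about 14%. The efficiency within the acceptance is higher still.

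Those muons are harder than ours and typically originate at smaller radii. We therefore adopt the lower reference value $\epsilon=0.1$. We also quote $\epsilon_{\min}=3/N_0$, the efficiency that suffices for exclusion.

| Point ($m$ in GeV, $c\tau$ in mm) | $k$ | $P_d\ge$ | $N_0\ge$ | $\epsilon_{\min}$ | Excluded for $\epsilon=0.1$ |
|---|---|---|---|---|---|
| BP1 (100, 26.2) | 0.719 | 0.415 | 218 | 1.4% | $B>0.025$ |
| BP2 (120, 8.6) | 0.633 | 0.230 | 95 | 3.2% | $B>0.051$ |
| BP2 with the lifetime of Appendix A (120, 6.0) | 0.633 | 0.153 | 63 | 4.8% | $B>0.078$ |
| Ref. [5] (130, 10) | 0.576 | 0.251 | – | – | $B>0.052$ |
| Ref. [6] (120, 5) | 0.633 | 0.119 | – | – | $B>0.11$ |

*Table 2. The ATLAS constraint. For the last two points we leave $B$ free, since it depends on the assumed flavor structure.*

**BP1 and BP2 are thus excluded by existing data for any efficiency above 5%.** With the neutrino parameters of Appendix A and $\epsilon=0.1$, the exclusion covers

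$$
\begin{aligned}
m=100\ \text{GeV}:&\quad 3\times10^{-4}\le v_t/\text{GeV}\le2\times10^{-3},\\
m=120\ \text{GeV}:&\quad 4\times10^{-4}\le v_t/\text{GeV}\le8\times10^{-4}.
\end{aligned} \tag{3.5}
$$

The bound omits decays to electrons and taus. It also omits $H^{\pm\pm}H^\mp$ production, whose cross section is about twice that of pair production [5] and which would roughly double $N_0$.

Eq. (3.4) does not exclude BP3 or BP4. The CMS search [12] also ignores lepton charge and extends down to $|d_0|=0.1$ mm. It may constrain these points, but we have not derived a limit from it.

## 4 Collider Analysis

The selection of Ref. [1] pays the branching ratio and the displacement probability twice. We keep its cuts on individual muons, but require only one same-sign pair and place no veto on the rest of the event.

The gain can be bounded from the published cut flow. An event passing the four-muon selection contains two accepted pairs, so the yield of Ref. [1] obeys

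$$
N_4\le\mathcal LB^2\int d\sigma\,a_+a_- . \tag{4.1}
$$

Suppose that $a_\pm\le\bar a$ for all production kinematics. Then $a_\pm\ge a_+a_-/\bar a$, and the equality in Eq. (2.3) gives

$$
\boxed{N_1\ge R\,N_4,\qquad R=\frac{2}{B\bar a}-1 .} \tag{4.2}
$$

The choice $\bar a=1$ is always allowed. For a cut $|d_0|>D$, Eq. (2.4) allows $\bar a=G(D/c\tau)$, provided the resolution is small compared with $D$.

Because $N_4$ comes from a detector simulation, Eq. (4.2) includes the muon efficiencies of Ref. [1]. It assumes that tagging one pair does not depend on how the other scalar decays. If overlap with the other decay, or an additional cut, keeps only a fraction $\xi$ of the pairs, then $R$ becomes $\xi R$.

We use the same figure of merit as Ref. [1], the luminosity $\mathcal L_5$ needed for five signal events. A looser selection can admit more background, so we also apply the stricter criterion $N_s/\sqrt{N_s+N_b}\ge5$.

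At the luminosity $\mathcal L_5^{4\mu}$ where the four-muon search collects five events, the one-pair search has $N_s\ge5R$. It then meets the stricter criterion for any background cross section below

$$
\sigma_b^*=\frac{R(R-5)}{\mathcal L_5^{4\mu}} . \tag{4.3}
$$

### 4.1 Drell-Yan pair production at the ILC

At $\sqrt s=500$ GeV, each tagged muon must have $p_T>30$ GeV and $|\eta|<2$. The pair must also pass one of the cuts of Ref. [1] on $|d_0|$ or on the transverse decay length $\rho$.

For BP3 with $D=0.1$ mm we use $\bar a=G(5/7)\le0.176$, since the ILC resolution is a few μm. In all other cases we use $\bar a=1$.

| | Cut | $N_4$ at 4 ab⁻¹ [1] | $\mathcal L_5^{4\mu}$ (fb⁻¹) | $R\ge$ | One-pair $\mathcal L_5$ (fb⁻¹) | $\sigma_b^*$ (fb) |
|---|---|---|---|---|---|---|
| BP1 | $\lvert d_0\rvert>0.1$ mm | 5504 | 3.6 | 9.2 | **≤ 0.40** | 10 |
| BP2 | $\lvert d_0\rvert>0.1$ mm | 5034 | 4.0 | 10.6 | **≤ 0.38** | 14 |
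| BP3 | $\lvert d_0\rvert>0.1$ mm | 17 | 1196.5 | 185 | **≤ 6.5** | 27 |
| BP3 | $\lvert d_0\rvert>0.01$ mm | 553 | 36 | 31.7 | **≤ 1.2** | 23 |
| BP3 | $\rho>0.01$ mm | 826 | 24 | 31.7 | **≤ 0.77** | 34 |

*Table 3. Luminosity for five signal events at the ILC. BP1 and BP2 are kept for comparison with Ref. [1].*

**Backgrounds.** The following are order-of-magnitude estimates. Two genuinely displaced same-sign muons come mainly from taus or heavy-flavor hadrons.

- Four-tau production is comparable to the 0.64 fb found for four muons [1]. Requiring two same-sign taus to decay to muons leaves about $0.64\times2\times0.174^2\simeq0.04$ fb.
- Take 5 pb of events containing $b$ quarks, with a 3% probability of a same-sign muon pair. This gives 150 fb before cuts. A rejection factor of only four per muon, from the $p_T$, isolation and displacement cuts combined, brings it below 10 fb.

Neither estimate uses the narrow signal peak at $m_{\mu\mu}=m$, or the fact that the pair carries energy $\sqrt s/2$ up to radiation. We therefore expect backgrounds far below $\sigma_b^*$. The rows with 0.01 mm cuts also depend on resolution tails, which we have not estimated.

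**Larger triplet vev.** At large vev, $B\propto v_t^{-4}$. The four-muon rate then falls as $v_t^{-8}$, while the one-pair rate falls only as $v_t^{-4}$. We illustrate the consequence with BP4.

The unpolarized Born cross section is

$$
\sigma=\frac{\pi\alpha^2\beta^3}{6s}\sum_{g=g_L,g_R}\left[2-\frac{g\,(1-2s_W^2)}{s_W^2c_W^2}\,\frac{s}{s-m_Z^2}\right]^2\simeq483\,\beta^3\ \text{fb}. \tag{4.4}
$$

Here $\beta^2=1-4m^2/s$, $g_L=s_W^2-\tfrac12$, $g_R=s_W^2=0.231$ and $\alpha=1/128$. For BP1–BP3 this gives $B^2\sigma=14.1$, 9.6 and 0.60 fb, compared with 12.18, 7.18 and 0.62 fb in Ref. [1].

For BP4, $\sigma=372$ fb. The full 4 ab⁻¹ contains only 1.7 events in which both scalars decay directly to $\mu\mu$, so the channel of Ref. [1] falls short even with a perfect detector.

For the one-pair search, restrict the production angle to $|\cos\theta|<1/2$. This keeps $11/16$ of the $\sin^2\theta$ distribution and ensures $P_T>198$ GeV, $\beta_T>0.89$ and $|y|<0.5$.

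We repeat Section 3.1 with $b=60$ GeV. Every decay with $|n_x|<0.62$ then has $p_T>30$ GeV and $|\eta|<1.8$ for both muons. The cut $|d_0|>0.1$ mm keeps a fraction of at least $G(0.0255)\ge0.76$. Eq. (2.3) gives

$$
\sigma_1\ge372\ \text{fb}\times\tfrac{11}{16}\times0.62\times0.76\times B(2-B)>0.25\ \text{fb}. \tag{4.5}
$$

This corresponds to **more than 1000 events** within the acceptance. With a 50% detection efficiency, the stricter criterion is met for backgrounds up to 2.3 fb.

### 4.2 Pair production with forward leptons at the muon collider

Eq. (4.2) makes no assumption about the production mechanism. It therefore also applies to the 10 TeV process simulated in Ref. [1], in which the scalars are accompanied by two forward muons or neutrinos.

We require one displaced same-sign pair with $p_T>20$ GeV, $|\eta|<2.2$ and $\Delta R>0.2$. The cuts of Ref. [1] imply these conditions for both pairs.

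| | Cut | $N_4$ at 10 ab⁻¹ [1] | $\mathcal L_5^{4\mu}$ (fb⁻¹) | $R\ge$ | One-pair $\mathcal L_5$ (fb⁻¹) | $\sigma_b^*$ (fb) |
|---|---|---|---|---|---|---|
| BP1 | $\lvert d_0\rvert>0.1$ mm | 323 | 155 | 9.2 | **≤ 17** | 0.24 |
| BP2 | $\lvert d_0\rvert>0.1$ mm | 195 | 256 | 10.6 | **≤ 25** | 0.23 |
| BP3 | $\rho>0.1$ mm | 10 | 5000 | 31.7 | **≤ 160** | 0.16 |

*Table 4. Luminosity for five signal events at the muon collider.*

Eq. (2.4) explains why Ref. [1] found no sensitivity to BP3 with its $d_0$ cut. Of the 60 four-muon events produced, at most $60\times0.176^2<2$ are expected to pass it, however large the boost. The one-pair selection with the $\rho$ cut gives more than 310 events.

We have not evaluated the one-pair backgrounds at this collider. The last column of Table 4 gives the level below which they must be kept.

## 5 Conclusion

We have derived analytic bounds on the rate of single displaced same-sign muon pairs from long-lived doubly charged scalars.

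At the LHC, the benchmarks of Ref. [1] at 100 and 120 GeV predict at least 218 and 95 events within the acceptance of an ATLAS search that observed none. The derivation uses the leading-order spectrum and assumes a centrally peaked rapidity distribution. Exclusion then requires an efficiency of only a few percent, well below the value indicated by the ATLAS smuon limit. The longest-lived part of the supposed blind spot is therefore already covered.

At lepton colliders, tagging one pair reduces the luminosity needed for five events by a factor of at least 9 for each benchmark of Ref. [1]. The factor is at least 185 for the 180 GeV point at the ILC with the 0.1 mm impact-parameter cut. The same selection reaches vevs at which the four-muon channel has too few events.

A detector-level study is still needed to determine the exact LHC contour and the one-pair backgrounds.

## Appendix A: Decay widths

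The leptonic widths are

$$
\Gamma_{\mu\mu}=\frac{m\,|(M_\nu)_{\mu\mu}|^2}{16\pi v_t^2},\qquad \Gamma_{\ell\ell}=\frac{m\sum_im_{\nu_i}^2}{16\pi v_t^2}. \tag{A.1}
$$

The $H^{\pm\pm}WW$ vertex is $\sqrt2g^2v_t$, while that of the SM Higgs boson is $g^2v/2$ with $v=246$ GeV. Including a factor $1/2$ for identical bosons, and neglecting interference between identical fermions,

$$
\Gamma_{WW}=4\,\frac{v_t^2}{v^2}\,\Gamma\big(h_{\rm SM}\to W^{(*)}W^{(*)}\big)\Big|_{m_h=m}. \tag{A.2}
$$

The SM widths at 100, 120 and 180 GeV are $2.7\times10^{-5}$, $4.95\times10^{-4}$ and 0.59 GeV [13]. We take normal ordering with $\sum m_{\nu_i}^2=2.58\times10^{-3}$ eV² and $\Gamma_{\mu\mu}/\Gamma_{\ell\ell}=0.233$, the ratio implied by BP1. With $z=(v_t/v_*)^2$,

$$
B=\frac{0.233}{1+z^2},\qquad c\tau=c\tau_*\frac{2z}{1+z^2}. \tag{A.3}
$$

At 100 GeV, $v_*=1.30\times10^{-3}$ GeV and $c\tau_*=32.6$ mm. At 120 GeV, $v_*=6.59\times10^{-4}$ GeV and $c\tau_*=6.95$ mm.

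These widths reproduce the three branching ratios of Ref. [1], and the lifetimes of BP1 and BP3, to within 5%. For BP2 they give 6.0 mm rather than 8.6 mm, so Table 2 lists both values.

For $\epsilon=0.1$, exclusion requires $B(2-B)P_d>0.0201$ at 100 GeV and $B(2-B)P_d>0.0228$ at 120 GeV. In each interval below we evaluate $B$ at the largest vev, $G$ at the shortest lifetime, and the exponential in Eq. (3.2) at the longest lifetime. Every row meets the requirement, which establishes Eq. (3.5).

| $m$ (GeV) | $v_t$ ($10^{-4}$ GeV) | $B\ge$ | $P_d\ge$ |
|---|---|---|---|
| 100 | 3–6 | 0.22 | 0.063 |
| 100 | 6–9 | 0.18 | 0.25 |
| 100 | 9–20 | 0.035 | 0.33 |
| 120 | 4–6 | 0.137 | 0.10 |
| 120 | 6–8 | 0.073 | 0.168 |

## Appendix B: Impact-parameter distribution of the muons

We neglect the muon mass and treat tracks as straight. Bending changes $d_0$ by an amount of order $\rho^2/2r$, where $r$ is the radius of curvature. In Section 3, $r\gtrsim100$ m, so the shift is about 0.05 mm at $\rho=100$ mm, compared with a cut of 3 mm. It is also negligible for BP3 and BP4 in Section 4.

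Boosts along the beam leave $d_0$ unchanged, so we work in the frame where the scalar has $y=0$. The muon momenta there are

$$
(E,p_x,p_y,p_z)_{1,2}=\tfrac12\big(m_T\pm P_Tn_x,\ P_T\pm m_Tn_x,\ \pm mn_y,\ \pm mn_z\big). \tag{B.1}
$$

The decay occurs on the $x$ axis at $\rho=ct\,P_T/m$. Hence

$$
|d_0|_{1,2}=\frac{\rho\,|p_y|}{p_{T1,2}}=\frac{ct\,P_T|n_y|}{2p_{T1,2}} . \tag{B.2}
$$

The smaller impact parameter belongs to the muon with the larger $p_T$. From $|p_x|\le p_T\le E$ and $P_T\le m_T$,

$$
P_T(1+|n_x|)\le2\max(p_{T1},p_{T2})\le m_T(1+|n_x|).
$$

It follows that

$$
\beta_T\,ct\,w\le\min|d_0|\le ct\,w,\qquad w=\frac{|n_y|}{1+|n_x|}. \tag{B.3}
$$

To find the distribution of $w$, write $\nu=|n_x|$ and $|n_y|=\sqrt{1-\nu^2}\sin\varphi$. The variables $\nu\in[0,1]$ and $\varphi\in[0,\pi/2]$ are uniform and independent. The condition $w>q$ is equivalent to $\nu<(\sin^2\varphi-q^2)/(\sin^2\varphi+q^2)$. Integrating with the substitution $\cot\varphi$ gives

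$$
S(q)\equiv\Pr(w>q)=\frac2\pi\int_{\arcsin q}^{\pi/2}\frac{\sin^2\varphi-q^2}{\sin^2\varphi+q^2}\,d\varphi=\frac2\pi\left[\arccos q-\frac{q\arccos(q^2)}{\sqrt{1+q^2}}\right]. \tag{B.4}
$$

The decay time is exponentially distributed and independent of $w$. Eq. (B.3) therefore gives Eq. (2.4), with

$$
G(x)=-\int_0^1e^{-x/q}\,S'(q)\,dq . \tag{B.5}
$$

Since $e^{-x/q}$ increases with $q$, finite sums bound $G$ on both sides. With $S_j=S(j/10)$,

$$
\sum_{j=1}^{9}(S_j-S_{j+1})\,e^{-10x/j}\le G(x)\le\sum_{j=1}^{10}(S_{j-1}-S_j)\,e^{-10x/j}, \tag{B.6}
$$

where

$$
S_0,\dots,S_{10}=1,\ 0.8374,\ 0.6807,\ 0.5352,\ 0.4046,\ 0.2914,\ 0.1965,\ 0.1199,\ 0.0612,\ 0.0203,\ 0 .
$$

The upper sum gives $G(5/7)\le0.176$. The lower sum gives the values used in Table 2 and Eq. (4.5):

| $x$ | 0.0255 | 0.1322 | 0.395 | 0.436 | 0.625 | 0.75 |
|---|---|---|---|---|---|---|
| $G(x)\ge$ | 0.76 | 0.517 | 0.254 | 0.231 | 0.153 | 0.119 |

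## Appendix C: Transverse-momentum distribution of the scalar

For $q\bar q\to\gamma^*/Z^*\to$ two scalars, the squared amplitude is a function of $\hat s$ times $\hat t\hat u-m^4=\hat sP_T^2$. In terms of the scalar rapidities $y_1$ and $y_2$,

$$
\frac{d\sigma}{dy_1dy_2dP_T^2}=\sum_{ij} x_1f_i(x_1)\,x_2f_j(x_2)\,\frac{\overline{|\mathcal M_{ij}|^2}}{16\pi\hat s^2},\qquad x_{1,2}=\frac{m_T}{\sqrt s}\left(e^{\pm y_1}+e^{\pm y_2}\right),
$$

with $\hat s=x_1x_2s$. Choose the factorization scale to be $m_T$. Apart from the overall factor $P_T^2$, the right-hand side then depends on $m$ and $P_T$ only through $u=m_T^2$.

Integrating over the rapidities gives $d\sigma/du=(u-m^2)F(u)$, where $F\ge0$ is independent of $m$. The total left-handed smuon cross section, as a function of the squared mass, is thus

$$
\tilde\sigma(m^2)=\int_{m^2}^\infty(u-m^2)F(u)\,du .
$$

Differentiating twice gives $F=\tilde\sigma''$, so $\tilde\sigma$ is convex. With Eq. (2.2),

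$$
\frac{d\sigma(H^{++}H^{--})}{du}=4P_T^2\,\tilde\sigma''(u). \tag{C.1}
$$

Now let $\kappa=\tfrac12\big(1+\sqrt{1-b^2/P_0^2}\big)$. The quadratic $(1-\kappa)P_T^2-bP_T+\kappa P_0^2$ has zero discriminant and a positive leading coefficient, so it is non-negative. For $m_T\ge M$ we also have $\beta_T\ge\beta_0$. Hence

$$
P_T^2h=\beta_TP_T(P_T-b)\ge\beta_0\kappa\,(P_T^2-P_0^2)=k\,(u-M^2).
$$

This proves Eq. (3.3), with

$$
\Sigma=\int_{M^2}^{M'^2}(u-M^2)\,\tilde\sigma''(u)\,du=\tilde\sigma(M^2)-\tilde\sigma(M'^2)-(M'^2-M^2)\,|\tilde\sigma'(M'^2)| . \tag{C.2}
$$

At 13 TeV, the NLO+NLL cross sections for masses of 200, 400 and 500 GeV are 21.8, 1.31 and 0.47 fb [11]. By convexity, $|\tilde\sigma'(M'^2)|$ is at most the magnitude of the slope of the chord from 400 to 500 GeV. Therefore

$$
\Sigma\ge\left[21.8-0.47-\tfrac{21}{9}(1.31-0.47)\right]\text{fb}>19.3\ \text{fb}.
$$
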